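\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}

\title[Lagrangian complete intersections]{Lagrangian complete intersections in holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

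Consider an irreducible holomorphic symplectic manifold $X$ of dimension $2n$. We identify $\rH_2(X,\bQ)$ with $\rH^2(X,\bQ)$ by means of the Beauville--Bogomolov form $(\,,)$. The known deformation types are $K3^{[n]}$ (Hilbert schemes of K3 surfaces), $\Kum_n$ (generalized Kummer varieties), and O'Grady's types OG6 and OG10. It has recently been announced that there are no others with $b_2\ge5$ \cite{EM}.

Every complex manifold is Lagrangian in its cotangent bundle, so there is no local restriction on the Lagrangian submanifolds $Z\subset X$. We study the restrictions imposed by the compactness of $X$. Suppose the image of $\rH^2(X,\bQ)$ in $\rH^2(Z,\bQ)$ is spanned by an ample class $H$. The \emph{line class} $\ell\in\rH_2(X,\bQ)$ of $(Z,H)$ is then defined by
$$\alpha|_Z=(\alpha,\ell)H,\qquad \alpha\in\rH^2(X,\bQ).$$
The following is known:
\begin{enumerate}
\item For $Z=\bP^n$ in a manifold of type $K3^{[n]}$, one has $(\ell,\ell)=-(n+3)/2$. This is due to Hassett--Tschinkel \cite{HT09} for $n=2$, Harvey--Hassett--Tschinkel \cite{HHT} for $n=3$, Bakker--Jorza \cite{BJ} for $n=4$, and Bakker \cite{Bak} in general.
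\item The first three of these papers also compute $[\bP^n]$. Song \cite{Song} conjectured a formula for all $n$, and Oberdieck \cite{Ob22} proved it when $\ell$ is primitive.
\item A smooth cubic fourfold containing no plane is Lagrangian in a manifold of type $K3^{[4]}$ \cite{LLSS,AL}.
\end{enumerate}
One may ask whether the last example belongs to a series. It does not.

\begin{theo}\label{theo:main}
Let $X$ be of known deformation type and of dimension $2n\ge8$, or of type $K3^{[3]}$. Let $Z\subset X$ be a Lagrangian submanifold isomorphic to a complete intersection in projective space, with hyperplane class $H$. Then one of the following holds:
\begin{enumerate}
\item $Z\simeq\bP^n$;
\item $X$ is of type $K3^{[4]}$, $Z$ is a quadric fourfold, and $(\ell,\ell)=-2$;
\item $X$ is of type $K3^{[4]}$, $Z$ is a cubic fourfold, and $(\ell,\ell)=1/2$.
\end{enumerate}
All three cases occur.
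\end{theo}

Behind this is a proportionality principle: conditions in cohomological degrees two and four alone force $[Z]$ to be a rescaling of the class of a projective space.

\begin{theo}\label{theo:class}
Let $X$ be of type $K3^{[n]}$, $n\ge2$, and let $Z\subset X$ be a connected Lagrangian submanifold. Assume that $\rH^2(X,\bQ)$ and $\rH^4(X,\bQ)$ have one-dimensional images in $\rH^*(Z,\bQ)$, as happens when $b_2(Z)=b_4(Z)=1$. Put $d=H^n$ and $u=-2(\ell,\ell)/(n+3)$. Then
$$[Z]=d\sum_{0\le k\le n/2}u^k\,\frac{\ell^{n-2k}}{(n-2k)!}\,\bigl(\sqrt{\td_X}\bigr)_{2k},\qquad \chi(Z)=(n+1)d^2u^n.$$
Moreover, $c(T_Z\oplus\Omega_Z^1)$ and $(1-uH^2)^{n+1}$ have the same push-forward to $X$.
\end{theo}

Here $\chi$ is the topological Euler characteristic, and the subscript $2k$ denotes the component in $\rH^{4k}$. The square $(\ell,\ell)$ may have any sign. For example, the surface of lines on a cubic threefold is Lagrangian in the variety of lines on a cubic fourfold, with $d=45$, $(\ell,\ell)=1/6$, and $\chi=27$.

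Granting the announced classification, which we do not use, Theorem~\ref{theo:main} covers all $X$ with $b_2\ge5$ in dimension at least eight. Our method does not reach hypothetical manifolds with $b_2\le4$, nor sixfolds of type $\Kum_3$ or OG6.

We start from the observation of Beckmann \cite{Beck} and Markman \cite{Mar21} that $[Z]$ is killed by a large subalgebra of the Looijenga--Lunts--Verbitsky Lie algebra. Our additional ingredient is that the annihilator of $[Z]$ is closed under the brackets attached to dual Lefschetz operators. These brackets turn generators of the cohomology ring into generators of higher degree, so information in degree four propagates. The case $Z=\bP^n$, including Oberdieck's formula, serves to normalize the answer.

Section~\ref{sect:rep} treats the Lie algebra action and the brackets. We compute the brackets on Hilbert schemes and Kummer varieties in Section~\ref{sect:ring}, and deduce Theorem~\ref{theo:class} in Section~\ref{sect:class}. A complete intersection fourfold usually has $b_4>1$, so eightfolds need the separate calculation of Section~\ref{sect:eight}. Section~\ref{sect:proof} reduces Theorem~\ref{theo:main} to two arithmetic statements, which are settled in Section~\ref{sect:DA}.

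\section{The cohomology representation and its brackets}\label{sect:rep}

Cohomology has complex coefficients from now on. Write $V=\rH^2(X)$, let $q\in\Sym^2V\subset\rH^4(X)$ be the dual of the Beauville--Bogomolov form, and let $L_\alpha$ be multiplication by $\alpha\in V$. When $(\alpha,\alpha)\ne0$, there is an $\mathfrak{sl}_2$-triple $(L_\alpha,\deg-2n,f_\alpha)$, and we set
$$\Lambda_\alpha=\tfrac12(\alpha,\alpha)f_\alpha.$$
We use the following results of Looijenga--Lunts and Verbitsky \cite{LL,Ver}; see also \cite[\S2]{GKLR}.
\begin{itemize}
\item The operator $\Lambda_\alpha$ extends linearly to all $\alpha\in V$. The $L_\alpha$ and $\Lambda_\alpha$ generate $\fg=\so(\widetilde V)=\bigwedge^2\widetilde V$, where $\widetilde V$ is the orthogonal sum of $V$ and a hyperbolic plane $\langle\mathbf e,\mathbf f\rangle$. Up to nonzero constants, $L_\alpha=\mathbf e\wedge\alpha$ and $\Lambda_\alpha=\mathbf f\wedge\alpha$.
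\item The subalgebra $\so(V)$ acts by derivations, kills the Chern classes, and contains the operator acting on $\rH^{i,j}$ by $i-j$. Thus $\mathrm{Spin}(V)$ acts by ring automorphisms preserving $\int_X$, and $g\Lambda_\alpha g^{-1}=\Lambda_{g\alpha}$.
\item Two isotypic components for $\fg$ are orthogonal under the intersection form unless they are dual.
\end{itemize}

Let $V_{(k)}=\Sym^k\widetilde V/\Sym^{k-2}\widetilde V$. A copy of $V_{(k)}$ in $\rH^*(X)$ has $k\le n$, and its part of degree $2(n-k+j)$ is isomorphic to $\Sym^jV$ for $0\le j\le k$. The subring generated by $V$ is the only copy of $V_{(n)}$. We call a class \emph{spherical} if it lies in the sum of all copies of the $V_{(k)}$.

\begin{lemm}\label{lemm:sph}
Let $0\ne\ell\in V$, and let $\xi\in\rH^{2n}(X)$ satisfy $\alpha\xi=0$ for all $\alpha\in\ell^\perp$. Then $\Lambda_\alpha\xi=0$ for all $\alpha\in\ell^\perp$, the stabilizer of $\ell$ in $\fg$ kills $\xi$, and $\xi$ is spherical.
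\end{lemm}

\begin{proof}
If $\alpha\in\ell^\perp$ is not isotropic, then $\xi$ is a highest-weight vector of weight zero for the corresponding $\mathfrak{sl}_2$, so $\Lambda_\alpha\xi=0$. Such $\alpha$ span $\ell^\perp$. The elements $\mathbf e\wedge\alpha$ and $\mathbf f\wedge\alpha$ generate $\bigwedge^2(\ell^\perp\oplus\langle\mathbf e,\mathbf f\rangle)$, which is the stabilizer of $\ell$.

It remains to see that an irreducible representation with a nonzero vector killed by this stabilizer has highest weight $(k,0,\ldots,0)$. If $(\ell,\ell)\ne0$, this is the branching rule, and the invariant line is spanned by the image of $\ell^k$. If $(\ell,\ell)=0$, the stabilizer is the derived algebra of the parabolic subalgebra preserving $\bC\ell$, so the vector is a highest-weight vector of the stated weight.
\end{proof}

For $\alpha\in V$ and $x,y\in\rH^*(X)$, with $x$ of even degree, define
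$$\{x,y\}_\alpha=\Lambda_\alpha(xy)-\Lambda_\alpha(x)y-x\Lambda_\alpha(y).$$
This is Koszul's construction \cite{Kos}. It is symmetric on even classes.

\begin{lemm}\label{lemm:der}
The operator $\{x,\cdot\}_\alpha$ is a derivation of $\rH^*(X)$.
\end{lemm}

\begin{proof}
Let $\sigma$ be the symplectic form, and let $\iota$ be contraction with the bivector $\sigma^{-1}$, acting on the ring $\bigoplus\rH^j(X,\Omega^i_X)\simeq\rH^*(X)$. Suitable nonzero multiples of both $\iota$ and $\Lambda_{\bar\sigma}$ complete $(L_\sigma,i-n)$ to an $\mathfrak{sl}_2$-triple, so they are proportional (cf.~\cite{Tae}). Contraction with a bivector is a differential operator of order two on the exterior algebra. This proves the lemma for $\alpha=\bar\sigma$.

The assertion is linear in $\alpha$ and depends only on the cohomology ring. By local Torelli, the classes $\bar\sigma$ of the small deformations of $X$ span $V$.
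\end{proof}

\begin{prop}\label{prop:closed}
Let $\xi$ be as in Lemma~\ref{lemm:sph}. If $x$ and $y$ are even classes in the ideal $\Ann(\xi)=\{x:x\xi=0\}$, then so is $\{x,y\}_\alpha$ for every $\alpha\in\ell^\perp$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:der},
\begin{align*}
\{x,y\}_\alpha\,\xi&=\{x,y\xi\}_\alpha-y\{x,\xi\}_\alpha\\
&=\Lambda_\alpha(xy\xi)-x\Lambda_\alpha(y\xi)-y\Lambda_\alpha(x\xi)+xy\Lambda_\alpha(\xi),
\end{align*}
and all four terms vanish.
\end{proof}

\section{Generators of the cohomology ring}\label{sect:ring}

In Sections~\ref{sect:ring}--\ref{sect:eight} we work in one of two settings.
\begin{itemize}
\item $S$ is a projective K3 surface, $N=n\ge2$, $X=S^{[N]}$, and $R=\rH^*(X)$.
\item $S$ is an abelian surface, $N=n+1\ge5$, $X\subset S^{[N]}$ is the generalized Kummer variety, and $R\subset\rH^*(X)$ is the subring invariant under translations by $N$-torsion points.
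\end{itemize}
In both, $R$ is a $\fg$-submodule containing $V$ and the Chern classes, and $V=\rH^2(S)\oplus_\perp\bC\delta$, where $2\delta$ is the class of the divisor of nonreduced subschemes \cite{Beau}. In the second, the \'etale cover $S\times X\to S^{[N]}$ gives
\begin{equation}\label{eqn:tensor}
\rH^*(S^{[N]})=\rH^*(S)\otimes R.
\end{equation}
We carry $R$ to deformations of $X$ by parallel transport. A class is \emph{decomposable} if it is a sum of products of two classes of positive degree. Let $Q^j$ be the quotient of $R^j$ by its decomposable classes.

The sum $\bigoplus_N\rH^*(S^{[N]})$ is the free supercommutative algebra on symbols $\fp_k(x)$, $k\ge1$, linear in $x\in\rH^*(S)$ \cite{Nak}. We call it the Fock algebra. Write
$$\langle\fp_{k_1}(x_1)\cdots\fp_{k_r}(x_r)\rangle=\fp_{k_1}(x_1)\cdots\fp_{k_r}(x_r)\,\frac{\fp_1(1)^{N-\sum k_i}}{(N-\sum k_i)!}\in\rH^*(S^{[N]}),$$
which is zero if $\sum k_i>N$. Put $B_k(x)=\langle\fp_k(x)\rangle$, of degree $2k-2+\deg x$. We need four known facts.
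\begin{enumerate}
\item[(a)] The $B_k(x)$ generate the ring $\rH^*(S^{[N]})$ \cite{LQW}.
\item[(b)] For even $x$, cup product with $B_1(x)$ is the derivation $\fp_k(y)\mapsto k\fp_k(xy)$ of the Fock algebra \cite{Lehn}.
\item[(c)] Cup product with $\delta$ is the sum of a second-order operator, which joins two factors by $\fp_k(x)\fp_l(y)\mapsto\pm kl\,\fp_{k+l}(xy)$, and a derivation, which sends $\fp_k(x)$ to a linear combination of the $\fp_i\fp_{k-i}(\Delta_*x)$, $0<i<k$ \cite{Lehn}. Here $\Delta$ is the diagonal, and the signs do not depend on $x$ and $y$.
\item[(d)] By the product rule of Lehn and Sorger \cite{LS}, $B_i(x)B_j(y)$ is $\langle\fp_i(x)\fp_j(y)\rangle$ plus the contributions of overlapping cycles. These are multiples of classes $\langle\fp_{k_1}\cdots\fp_{k_r}(\Delta_*(xy\,c_2(S)^g))\rangle$, with $\Delta$ the small diagonal and $g\ge0$. The same rule gives $\langle\prod\fp_{k_i}(\pt)\rangle=\prod B_{k_i}(\pt)$.
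\end{enumerate}

For $\alpha\in\rH^2(S)$, let $\mu_\alpha$ denote the operator $\Lambda_\alpha$ of the surface $S$. Thus
$$\mu_\alpha(1)=0,\qquad \mu_\alpha(\beta)=(\alpha,\beta)\ \text{ for }\beta\in\rH^2(S),\qquad \mu_\alpha(\pt)=\alpha.$$
By (b) and the uniqueness of $\mathfrak{sl}_2$-triples, the corresponding operator on $\rH^*(S^{[N]})$ is the derivation
\begin{equation}\label{eqn:Lambda}
\Lambda_\alpha:\ \fp_k(x)\mapsto k^{-1}\fp_k(\mu_\alpha x)
\end{equation}
of the Fock algebra, as in \cite{Ob21}. In the Kummer setting, $\alpha$ corresponds to $N\alpha\otimes1+1\otimes\alpha$ under \eqref{eqn:tensor}, so \eqref{eqn:Lambda} becomes
\begin{equation}\label{eqn:split}
N^{-1}\mu_\alpha\otimes1+1\otimes\Lambda_\alpha.
\end{equation}
We also write $B_k(x)$ for the restriction of this class to $X$.

\begin{lemm}\label{lemm:bracket}
For $k\ge2$ and $\alpha,\beta\in\rH^2(S)$, we have in $Q^{2k+2}$
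$$\{B_1(\pt),B_k(\beta)\}_\alpha=-(k+1)(\alpha,\beta)B_k(\pt).$$
\end{lemm}

\begin{proof}
On $S^{[N]}$ we have $\Lambda_\alpha B_1(\pt)=B_1(\alpha)$. By (b) and \eqref{eqn:Lambda}, the operator $\{B_1(\pt),\cdot\}_\alpha$ is the derivation of the Fock algebra given by
$$\fp_k(y)\mapsto\fp_k\bigl(\mu_\alpha(\pt\cdot y)-\pt\cdot\mu_\alpha(y)-k\alpha y\bigr).$$
It kills $\fp_1(1)$ and sends $\fp_k(\beta)$ to $-(k+1)(\alpha,\beta)\fp_k(\pt)$. So the formula holds exactly on $S^{[N]}$.

In the Kummer setting, restrict it to $X$. The second summand of \eqref{eqn:split} contributes the bracket of the restrictions. The first contributes only through K\"unneth components of $B_1(\pt)$ and $B_k(\beta)$ whose degrees in $\rH^*(S)$ add up to two. Both components then have positive degree in $R$, so this contribution is decomposable.
\end{proof}

\begin{lemm}\label{lemm:cyclic}
For $k\ge2$, the $\so(V)$-module $Q^{2k+2}$ is generated by $B_k(\pt)$.
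\end{lemm}

\begin{proof}
By (a), $Q^{2k+2}$ is spanned by $B_k(\pt)$, the $B_{k+1}(\beta)$ with $\beta\in\rH^2(S)$, and $B_{k+2}(1)$. For $\alpha\in\rH^2(S)$ we have $(\alpha,\delta)=0$, so $T_\alpha=[\Lambda_\alpha,L_\delta]$ belongs to $\so(V)$. We may compute it on $S^{[N]}$, by \eqref{eqn:split} and because $\delta$ corresponds to $1\otimes\delta$. For homogeneous even $x$, fact (c) and \eqref{eqn:Lambda} give
$$T_\alpha B_j(x)=\pm j\Bigl(\frac1{j+1}-\frac1j\Bigr)B_{j+1}(\mu_\alpha x)+E,$$
where $E$ is a linear combination of classes $\langle\fp_i(y)\fp_{j-i}(y')\rangle$ with $0<i<j$ and $\deg y+\deg y'=\deg x+2$.

Take $j=k$ and $x=\pt$. Then $yy'=0$, and both $y$ and $y'$ have positive degree, so $E$ is decomposable by (d). Hence the submodule generated by $B_k(\pt)$ contains every $B_{k+1}(\alpha)$.

Next take $j=k+1$ and $x=\beta$, with $(\alpha,\beta)\ne0$. Now $yy'$ is a multiple of $\pt$. By (d), $E$ is a multiple of $B_k(\pt)$ modulo decomposable classes. Hence the submodule contains $B_{k+2}(1)$ as well.
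\end{proof}

\begin{prop}\label{prop:propagate}
Let $K\subset V$ be a hyperplane, and let $J\subset R$ be a graded ideal whose even part is closed under $\{\,,\}_\alpha$ for all $\alpha\in K$. If $J^4$ surjects onto $Q^4$, then $J^{2k}$ surjects onto $Q^{2k}$ for every $k\ge2$.
\end{prop}

\begin{proof}
Assume the assertion for some $k\ge2$. By Lemma~\ref{lemm:der}, each bracket induces a pairing $Q^4\times Q^{2k}\to Q^{2k+2}$. The image of $J^{2k+2}$ therefore contains $\{x,y\}_\alpha$ for \emph{all} $x\in R^4$, $y\in R^{2k}$, and $\alpha\in K$.

Given $g\in\mathrm{Spin}(V)$, choose $0\ne\alpha\in\rH^2(S)\cap g^{-1}K$ and $\beta\in\rH^2(S)$ with $(\alpha,\beta)=1$. By Lemma~\ref{lemm:bracket}, the image contains
$$\{gB_1(\pt),gB_k(\beta)\}_{g\alpha}=-(k+1)\,gB_k(\pt).$$
These classes span $Q^{2k+2}$, by Lemma~\ref{lemm:cyclic}.
\end{proof}

Finally, we describe $R^4$. By (a), $Q^4$ is a quotient of $\rH^2(S)\oplus\bC^2$ as an $\so(\rH^2(S))$-module. G\"ottsche's formula \cite{Got} shows that $\dim Q^4$ is $0$ for $n=2$, $\dim V$ for $n=3$, and $\dim V+1$ for $n\ge4$. The branching rule then gives, for $n\ge4$,
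\begin{equation}\label{eqn:R4}
R^4=\Sym^2V\oplus\gamma(V)\oplus\bC z.
\end{equation}
Here $\gamma$ is a real $\so(V)$-equivariant embedding, $z$ is $\so(V)$-invariant, and both lie in the $\fg$-invariant complement of $V_{(n)}$. That complement has nothing in degree two, so $\gamma(V)$ and $z$ are killed by every $\Lambda_\alpha$. Thus $z$ generates the unique copy of $V_{(n-2)}$ in $R$, while $\gamma(V)$ generates a nonspherical irreducible module. For $n=3$ the summand $\bC z$ is absent, and for $n=2$ only $\Sym^2V$ remains.

\section{Evaluation of the Lagrangian class}\label{sect:class}

Let $0\ne\ell\in V$, and choose $\omega\in V$ with $(\omega,\ell)=1$. We call $\xi\in R^{2n}$ \emph{planar with line class $\ell$} if
$$\ell^\perp\cdot\xi=0,\qquad R^3\cdot\xi=0,\qquad \dim(R^4\cdot\xi)\le1,\qquad \int_X\xi\,\omega^n=1.$$
The choice of $\omega$ is immaterial, since $\alpha\xi=(\alpha,\ell)\omega\xi$ for $\alpha\in V$.

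Suppose $Z$ is a Lagrangian submanifold on which $\rH^2(X)$ and $\rH^4(X)$ have one-dimensional images and $\rH^3(X)$ restricts to zero. Then $[Z]/d$ is planar. In the Kummer setting, $[Z]$ here means the average of this class under the translation group; averaging is $R$-linear and preserves integrals.

Each setting has a standard Lagrangian $\bP^n$, with line class $\ell_0$ \cite{HT10}. For a K3 surface it is $C^{[n]}$, with $C$ a smooth rational curve, and $(\ell_0,\ell_0)=-(n+3)/2$. For an abelian surface it is a complete linear system of degree $n+1$ on an elliptic curve, and $(\ell_0,\ell_0)=-(n+1)/2$. Its class $\xi_0$ is planar, and $c(X)$ restricts to $(1-H^2)^{n+1}$ on it. Set
$$u=(\ell,\ell)/(\ell_0,\ell_0).$$

\begin{lemm}\label{lemm:model}
For every $\ell\ne0$ there is a planar class $\xi_\ell$ with line class $\ell$ such that $c(X)\xi_\ell=(1-u\omega^2)^{n+1}\xi_\ell$.
\end{lemm}

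\begin{proof}
If $(\ell,\ell)\ne0$, write $\ell=t\,g\ell_0$ with $t^2=u$ and $g\in\mathrm{Spin}(V)$, and take $\xi_\ell=t^ng\xi_0$.

By the proof of Lemma~\ref{lemm:sph}, $\xi_0=\sum_{k\le n}\psi_k(\ell_0^k)$ for some $\fg$-equivariant maps $\psi_k:\Sym^k\widetilde V\to R$. Hence $\xi_\ell=\sum t^{n-k}\psi_k(\ell^k)$. This expression has a limit as $\ell$ tends to a nonzero isotropic vector, and all the required properties pass to the limit.
\end{proof}

\begin{lemm}\label{lemm:four}
If $\xi$ is planar with line class $\ell$, then $\Ann(\xi)\cap R^4$ depends only on $\ell$.
\end{lemm}

\begin{proof}
This subspace has codimension at most one, so it is the kernel of the nonzero linear form $\varphi(x)=\int_X\xi\,x\,\omega^{n-2}$. We evaluate $\varphi$ on the summands of \eqref{eqn:R4}. First, $\varphi(\alpha\beta)=(\alpha,\ell)(\beta,\ell)$, and in particular $\varphi(q)=(\ell,\ell)$. Second, $\varphi$ vanishes on $\gamma(V)$, because $\xi$ is spherical. It remains to find $\varphi(z)$ when $n\ge4$.

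The representation of $\so(V)$ on traceless symmetric $2$-tensors occurs exactly twice in the spherical part of $R^8$, once in $V_{(n)}$ and once in $V_{(n-2)}$. So there are constants $A_1,A_2$ such that, for all isotropic $\beta\in V$, the spherical component of $\gamma(\beta)^2$ is
$$(A_1q+A_2z)\beta^2.$$

We claim that $A_1\ne0$. By invariance, there are constants $M_1,M_2$ with
$$\int_X\gamma(\beta)^2\kappa^{2n-4}=M_1(\beta,\beta)(\kappa,\kappa)^{n-2}+M_2(\beta,\kappa)^2(\kappa,\kappa)^{n-3}$$
for all $\beta,\kappa\in V$. If $A_1=0$, the left side vanishes for isotropic $\beta$, so $M_2=0$. Now let $\kappa$ be a K\"ahler class and $\beta$ a nonzero real $(1,1)$-class. Then $\gamma(\beta)$ is a nonzero real primitive $(2,2)$-class, and the left side is positive by the Hodge--Riemann relations. Since $(\beta,\beta)$ takes both signs, $M_2=0$ is impossible. This proves the claim.

Choose an isotropic $\beta$ with $(\beta,\ell)=1$. As $\gamma(\beta)\xi=0$ and $\xi\omega^{n-4}$ is spherical,
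$$0=\int_X\xi\,\gamma(\beta)^2\omega^{n-4}=A_1(\ell,\ell)+A_2\varphi(z).$$
Applied to $\xi_0$, this identity shows that $A_2\ne0$. Applied to $\xi$, it determines $\varphi(z)$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\xi$ be planar with line class $\ell$. In the K3 setting, $\xi=\xi_\ell$. In the Kummer setting,
$$c_2(X)\xi=-(n+1)u\,\omega^2\xi,\qquad c_4(X)\xi=\binom{n+1}2u^2\omega^4\xi.$$
\end{prop}

\begin{proof}
Let $J=R\cap\Ann(\xi)\cap\Ann(\xi_\ell)$. This ideal contains $\ell^\perp$ and $R^3$. By Lemma~\ref{lemm:four}, $R^4=J^4\oplus\bC\omega^2$, so $J^4$ surjects onto $Q^4$. Propositions~\ref{prop:closed} and~\ref{prop:propagate} show that $J^{2k}$ surjects onto $Q^{2k}$ for all $k\ge2$.

In the K3 setting there is no odd cohomology, and induction gives $R^{2k}=J^{2k}+\bC\omega^k$ for all $k$. Taking $k=n$, we see that $\xi-\xi_\ell$ is orthogonal to $R^{2n}$, and hence zero.

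In the Kummer setting the same induction works for $k\le4$, because $R^1=0$ and $R^3\subset J$. So $c_2(X)$ and $c_4(X)$ are congruent modulo $J$ to multiples of $\omega^2$ and $\omega^4$. Multiplication by $\xi_\ell$ identifies these multiples, by Lemma~\ref{lemm:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:class}]
Proposition~\ref{prop:unique} gives $[Z]=d\,\xi_\ell$. Oberdieck \cite{Ob22} proved that $\xi_0=[C^{[n]}]$ is the component of $\exp(\ell_0)\sqrt{\td_X}$ in $\rH^{2n}(X)$. The formula for $[Z]$ now follows from the construction of $\xi_\ell$.

The normal bundle of $Z$ is $\Omega^1_Z$. Hence
$$(-1)^n\chi(Z)=[Z]^2=d^2u^n\xi_0^2=(-1)^n(n+1)d^2u^n,$$
and $c(X)|_Z=c(T_Z\oplus\Omega_Z^1)$. The last assertion follows from Lemma~\ref{lemm:model}.
\end{proof}

\section{Cohomology computations for eightfolds}\label{sect:eight}

Let $n=4$, and write $c_i=c_i(X)$. For $K3^{[4]}$, the calculation below is close to that of Bakker and Jorza \cite{BJ}.

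In both settings, the spherical part of $R$ is
\begin{equation}\label{eqn:sph}
R_\sph=V_{(4)}\oplus V_{(2)}\oplus V_{(0)};
\end{equation}
see \cite[\S3]{GKLR}. For $\Kum_4$, the full cohomology has $625$ trivial summands, but $624$ of them carry the nontrivial characters of the translation group \cite{GS}.

An $\so(V)$-invariant class $y\in R^{4k}$ has a Fujiki constant $C(y)$, defined by $\int_Xy\,\alpha^{8-2k}=C(y)(\alpha,\alpha)^{4-k}$. We have \cite[\S\S2, 4]{BS}
$$C(qy)=\frac{b_2+6-2k}{7-2k}\,C(y)$$
and
$$\begin{array}{c|cccccc}
&C(1)&C(c_2)&C(c_2^2)&C(c_4)&C(c_2^3)&C(c_2c_4)\\ \hline
K3^{[4]}&105&630&4932&2016&59640&24360\\
\Kum_4&525&2250&11700&3600&85000&25000
\end{array}$$
In addition, $\int_Xc_2^4=1992240$ for $K3^{[4]}$ \cite{EGL}.

\begin{prop}\label{prop:eight}
Let $Z\subset X$ be a connected Lagrangian fourfold with $b_2(Z)=1$, and suppose $c_2|_Z=cH^2$ and $c_4|_Z=c'H^4$. Put $\lambda=(\ell,\ell)$ and $d=H^4$. If $X$ is of type $\Kum_4$, then
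\begin{equation}\label{eqn:kum}
180\lambda^2-180c\lambda+37c^2+20c'=0.
\end{equation}
If $X$ is of type $K3^{[4]}$, then
\begin{equation}\label{eqn:hilb}
60\lambda^2-84c\lambda+31c^2-4c'=0,\qquad \chi(Z)=d^2F(\lambda,c),
\end{equation}
where
$$F(\lambda,c)=\frac{26}{783}\lambda^4+\frac{29}{100}\lambda^2\Bigl(c-\frac{42}{29}\lambda\Bigr)^2+\frac3{32}\Bigl(c-\frac43\lambda\Bigr)^2\Bigl(c-\frac{22}{15}\lambda\Bigr)^2.$$
\end{prop}

\begin{proof}
By \eqref{eqn:sph}, the $\so(V)$-invariants in $R^8_\sph$ form a three-dimensional space. So some nontrivial linear combination $y$ of $q^2,qc_2,c_2^2,c_4$ has spherical component zero. The classes $\alpha^4$, $c_2\alpha^2$, and $\xi_0$ are spherical, whence
$$C(y)=C(c_2y)=\int_Xy\,\xi_0=0.$$
For $K3^{[4]}$ and $\Kum_4$ respectively, these equations have matrices
$$\begin{pmatrix}2349&3402&4932&2016\\28350&41100&59640&24360\\49/4&35/2&25&10\end{pmatrix}$$
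and
$$\begin{pmatrix}2145&4950&11700&3600\\14850&35100&85000&25000\\25/4&25/2&25&10\end{pmatrix}.$$
Their kernels are spanned by $(60,-84,31,-4)$ and $(180,-180,37,20)$. By Lemma~\ref{lemm:sph}, $[Z]$ is spherical, so $\int_Zy=0$. Since $q|_Z=\lambda H^2$, we obtain \eqref{eqn:kum} and the first equation of \eqref{eqn:hilb}.

Now let $X$ be of type $K3^{[4]}$. The summands $V_{(2)}$ and $V_{(0)}$ are generated by
$$z=c_2-\frac{42}{29}q,\qquad w=c_2^2-\frac{14}5qc_2+\frac{88}{45}q^2,$$
as one sees from $C(z)=C(w)=C(c_2w)=0$. We find $C(z^2)=144/29$ and $\int_Xw^2=32/3$. The three components of $[Z]/d$ in \eqref{eqn:sph} are determined by their pairings with $\alpha^4$, $z\alpha^2$, and $w$. Polarizing the Fujiki relations, we find that they are
\begin{gather*}
\frac{\ell^4}{24}-\frac{\lambda\ell^2q}{116}+\frac{\lambda^2q^2}{6264},\qquad
\frac{29}{48}\Bigl(c-\frac{42}{29}\lambda\Bigr)z\Bigl(\frac{\ell^2}2-\frac{\lambda q}{50}\Bigr),\\
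\frac3{32}\Bigl(c-\frac43\lambda\Bigr)\Bigl(c-\frac{22}{15}\lambda\Bigr)w.
\end{gather*}
Integrate these over $Z$, using $\ell|_Z=\lambda H$. The result is $[Z]^2/d=dF(\lambda,c)$, and $[Z]^2=\chi(Z)$.
\end{proof}

\begin{rema}
The triples $(\lambda,c,c')=(-\frac72,-5,10)$, $(-2,-2,7)$, and $(\frac12,3,42)$ satisfy the first equation of \eqref{eqn:hilb}, and give $F=5$, $3/2$, and $3$. With $d=1,2,3$, we recover the Euler characteristics $5$, $6$, and $27$ of $\bP^4$, the quadric, and the cubic.
\end{rema}

\section{Proof of the main theorem}\label{sect:proof}

Let $Z\subset\bP^{n+r}$ have multidegree $(d_1,\ldots,d_r)$, with all $d_i\ge2$. We assume $r\ge1$, and set
$$d=\prod d_i,\qquad a=\sum(d_i^2-1),\qquad b=\sum(d_i^4-1).$$
Note that $b\ge5a\ge15$. Since $Z$ is Lagrangian,
$$c(X)|_Z=\frac{(1-H^2)^{n+r+1}}{\prod(1-d_i^2H^2)}.$$
In particular,
\begin{equation}\label{eqn:power}
c_2(X)|_Z=(a-n-1)H^2,\quad \bigl(c_2(X)^2-2c_4(X)\bigr)|_Z=(n+1-b)H^4.
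\end{equation}

\emph{The case $n\ge5$.} By the Lefschetz theorem, $b_2(Z)=b_4(Z)=1$ and $b_3(Z)=0$. We claim that
\begin{equation}\label{eqn:pont}
(n+1)(n+1-b)=(n+1-a)^2.
\end{equation}
For $K3^{[n]}$ and $\Kum_n$, Proposition~\ref{prop:unique} and \eqref{eqn:power} give $n+1-a=(n+1)u$ and $n+1-b=(n+1)u^2$, and the claim follows.

For OG10, the Chern classes lie in the subring generated by $V$ \cite[\S4]{BS}, so $c_2^2$ and $c_4$ are both multiples of $q^2$. The equality case of \cite[Theorem~1.1]{BS} reads
$$b_2(X)=9-2n+\frac{10\,C(c_4)}{C(c_2^2)-2C(c_4)},$$
where $C$ denotes the Fujiki constant. With $b_2=24$ and $n=5$, this gives $6(c_2^2-2c_4)=c_2^2$, and hence \eqref{eqn:pont}.

Equation \eqref{eqn:pont} says that $(n+1)(2a-b)=a^2$, which contradicts $b\ge5a>0$.

\emph{The case $n=4$.} Proposition~\ref{prop:eight} applies, with
$$c=a-5,\qquad 2c'=c^2+b-5.$$
For $\Kum_4$, equation \eqref{eqn:kum} becomes
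$$45(2\lambda-c)^2+2c^2+10b=50,$$
which is impossible since $b\ge15$.

For $K3^{[4]}$, the class $\ell$ is the image of a generator of $\rH_2(Z,\bZ)$. The Beauville--Bogomolov lattice has discriminant group of order six, so $6\lambda\in\bZ$. By \eqref{eqn:hilb},
\begin{equation}\label{eqn:four}
60\lambda^2-84c\lambda+29c^2=2(b-5),\qquad \chi(Z)=d^2F(\lambda,c).
\end{equation}

\begin{prop}\label{prop:DA4}
The only solutions of \eqref{eqn:four} with $r\ge1$ and $6\lambda\in\bZ$ are the quadric with $\lambda=-2$ and the cubic with $\lambda=1/2$.
\end{prop}

\emph{The case $n=3$.} Here $b_2(Z)=b_4(Z)=1$, so Theorem~\ref{theo:class} applies. It gives $4u=4-a$ and
\begin{equation}\label{eqn:three}
16\chi(Z)=d^2(4-a)^3.
\end{equation}

\begin{prop}\label{prop:DA3}
No complete intersection threefold with $r\ge1$ satisfies \eqref{eqn:three}.
\end{prop}

Both propositions are proved in Section~\ref{sect:DA}. They complete the list in Theorem~\ref{theo:main}, and only existence remains.

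Projective spaces appeared in Section~\ref{sect:class}, and cubic fourfolds occur by \cite{LLSS,AL}. The quadric $\mathrm{Gr}(2,4)$ is a Brill--Noether fiber of the kind studied by Markman \cite{Mar01}. For an explicit example, take a smooth quartic surface with a hyperplane section $h=C+C'$ consisting of two smooth conics. Each two-dimensional subspace $W\subset\mathrm{Ext}^1(\cO_{C'},\cO_C)\simeq\bC^4$ defines an extension
$$0\to\cO_C\otimes W^\vee\to E_W\to\cO_{C'}\to0.$$
The sheaf $E_W$ is $h$-semistable, and its proper subsheaves of the same slope lie in $\cO_C\otimes W^\vee$. It is therefore stable for a general polarization $h'$ close to $h$ with $h'\cdot C>h'\cdot C'$. Its Mukai vector $(0,2C+C',3)$ is primitive of square six, so the moduli space is of type $K3^{[4]}$. One recovers $W$, also in families, as the kernel of $\mathrm{Ext}^1(\cO_{C'},\cO_C)\to\mathrm{Ext}^1(E_W,\cO_C)$. Thus $\mathrm{Gr}(2,4)$ embeds in the moduli space. It is Lagrangian because it carries no nonzero holomorphic two-form. \qed

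\section{Diophantine analysis}\label{sect:DA}

Put $e_i=d_i-1$, $e=\sum e_i$, and $p=\sum e_i^2$. Then
$$a=p+2e\ge3e,\qquad d\ge1+e+\tfrac12(e^2-p).$$
Let $h_k$ be the complete homogeneous symmetric polynomial of degree $k$ in the $e_i$, so that $h_k\le e^k$. Expanding
$$c(Z)=(1+H)^{n+1}\prod_i\Bigl(1+\frac{e_iH}{1+H}\Bigr)^{-1}$$
gives
$$\chi(Z)/d=\sum_{k=0}^n(-1)^k(n+1-k)h_k.$$

\begin{proof}[Proof of Proposition~\ref{prop:DA3}]
Equation \eqref{eqn:three} reads
$$h_3-2h_2+3e-4=d(a-4)^3/16.$$
For the multidegrees $(2)$, $(2,2)$, and $(3)$, the left side is $-2$, $0$, and $2$, while the right side is $-1/8$, $2$, and $12$.

In all other cases $e\ge3$. Then $2h_2\ge e^2\ge3e$, so the left side is less than $e^3$. Also $d\ge4$ and $a-4\ge5e/3$, so the right side is at least $\frac{125}{108}e^3$.
\end{proof}

\begin{lemm}\label{lemm:bound}
For $c>0$ and real $\lambda$, we have $F(\lambda,c)>c^4/400$.
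\end{lemm}

\begin{proof}
By homogeneity, take $c=1$. The three terms of $F$ are nonnegative. If $\lambda\ge0.53$, the first exceeds $0.0026$. If $0.15\le\lambda\le0.53$, then $\lambda(1-42\lambda/29)>0.117$ by concavity, and the second exceeds $0.0039$. If $\lambda\le0.15$, the third exceeds $0.03$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DA4}]
The first equation of \eqref{eqn:four} has the roots
$$\lambda=\frac{21c\pm\sqrt{6c^2+30(b-5)}}{30}.$$
We begin with four small multidegrees.
\begin{itemize}
\item For $(2)$, the roots are $-2$ and $-4/5$. Only the first has $6\lambda\in\bZ$.
\item For $(3)$, the roots are $1/2$ and $37/10$. Again only the first is allowed.
\item For $(2,2)$, the radicand is $756$, which is not a square.
\item For $(2,2,2)$, the roots are $4$ and $8/5$. The second is not allowed. The first gives $F(4,4)=24$, whereas $\chi(Z)/d^2=48/64$.
\end{itemize}
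Every other multidegree has $e\ge3$ and $c=p+2e-5>0$. By Lemma~\ref{lemm:bound}, it is enough to show that
\begin{equation}\label{eqn:goal}
\chi(Z)/d\le dc^4/400.
\end{equation}

If some $e_i\ge2$, then $h_3\ge2h_2$. Otherwise $h_3=(e+2)h_2/3$. In either case $2h_3\ge3h_2$, so
$$\chi(Z)/d=h_4-2h_3+3h_2-4e+5\le e^4.$$
If $e\ge5$ and $p\ge2e$, then $c\ge3e$ and $d\ge6$, so $dc^4\ge486e^4$. If $e\ge6$ and $p<2e$, then $c\ge13e/6$ and $d\ge19$, so $dc^4>418e^4$. This proves \eqref{eqn:goal} for all but ten multidegrees, and these are checked directly:
$$\begin{array}{c|c|c||c|c|c}
(d_i)&\chi/d&\lfloor dc^4/400\rfloor&(d_i)&\chi/d&\lfloor dc^4/400\rfloor\\ \hline
(4)&47&100&(2,2,3)&27&196\\
(2,3)&15&19&(2,2,2,2)&14&96\\
(5)&165&1629&(2,3,3)&67&1728\\
(2,4)&69&571&(2,2,2,3)&48&1244\\
(3,3)&41&329&(2,2,2,2,2)&30&800
\end{array}$$
Thus \eqref{eqn:goal} holds in every remaining case.
\end{proof}

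\end{document}
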